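\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\uc}{{\underline{c}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\urho}{{\underline{\rho}}}
\newcommand{\rmin}{\rho_{\min}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notat}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Limits of real-normalized differentials]{Limits of real-normalized differentials and of their zeroes: a short proof}
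\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Grushevsky, Krichever and Norton on real-normalized (RN) differentials on degenerating Riemann surfaces. These say that the residues of a limit RN differential at the nodes come from a Kirchhoff problem on the dual graph, and that the limits of zeroes form the divisor of a twisted differential built by balancing jets across the nodes.

The original proof constructs the differentials by solving a jump problem with iterated Cauchy integrals. We replace this construction by one a priori estimate: on any plumbed subcurve, a differential with real periods is bounded by its principal parts, uniformly in the plumbing parameters. The estimate follows from Montel's theorem and Ohm's law.
\end{abstract}

\maketitle

\section*{Introduction}
Let $C$ be a compact Riemann surface, and prescribe singular parts $\sigma_1,\dots,\sigma_n$ at points $p_1,\dots,p_n\in C$, with imaginary residues adding up to zero. These data form a smooth {\em jet curve} $X$. Exactly one meromorphic differential on $C$ has these singularities, no others, and only real periods; it is the {\em real-normalized (RN)} differential of $X$. Grushevsky, Krichever and Norton~\cite{gkn} determined what happens to this differential and to its zeroes when $C$ acquires nodes. In this paper we prove their two main theorems, in full generality, by an elementary argument.

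\subsection*{The a priori estimate}
Near a stable curve, a smooth curve consists of thick pieces, one for each irreducible component, joined by necks $\lbrace z_ez_{-e}=s_e\rbrace$. In~\cite{gkn} the RN differential is assembled from differentials on the pieces. Their mismatches along the necks are removed by solving an integral equation, the jump problem, and the periods are then made real by a second iteration.

We start instead from the RN differential itself, which is known to exist, and only estimate it. Take a union of thick pieces together with the necks between them, and a differential on it with real periods. Proposition~\ref{prop:main} bounds the differential on the thick pieces by its principal parts at the marked points and at the outgoing necks, with a constant independent of the $s_e$.

The reason is as follows. For a single piece, the bound comes from Montel's theorem. For several pieces, we must also control the principal parts at the internal necks. Their terms of order two and higher are smaller than the differential by a factor $\max|s_e|$. Their residues obey Ohm's law with resistances $-\ln|s_e|$, and so they are bounded by the external residues, up to an error smaller than the differential by a factor $1/\min|\ln|s_e||$. Both errors can be absorbed into the left-hand side.

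\subsection*{Limits of RN differentials}
Let $\lbrace X_k\rbrace$ be smooth jet curves converging to a stable jet curve $X$, and let $\Psi_k$ be their RN differentials. Applying the estimate to the whole curve gives the first theorem of~\cite{gkn}.

\begin{thm}[=Theorem~\ref{thm:limits}+Corollary~\ref{cor:limits}]\label{thm:limitsrough}
Pose the flow Kirchhoff problem on the dual graph of $X$, with resistances $-\ln|s_{e,k}|$ and with inflows given by the residues of $\Psi_k$ at the marked points. The differentials $\Psi_k$ converge precisely when the solutions of these problems do. On each component the limit is then the RN differential with the singular parts of $X$ at the marked points and at most simple poles at the nodes, whose residues are $i$ times the limiting currents.
\end{thm}

\subsection*{Limits of zeroes of RN differentials}
The limit may vanish on some components, and there one has to rescale $\Psi_k$ to see its zeroes. Suppose this has been done on a subcurve $D$. Following~\cite{gkn}, one forms an RN differential $\Psi^+$ on the smoothing of $D$, carries its $m$-jets through the necks, and uses them as singular parts of an RN differential $\Psi^-$ on the smoothing of the complement of $D$. A sequence is {\em jet-convergent} if at each step these singular parts converge up to scale. The scaled limits of the differentials $\Psi^-$ form the {\em twisted limit differential}. The main result of~\cite{gkn} is the following; here {\em admissible} means that all ratios of the resistances converge in $[0,\infty]$.

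\begin{thm}[=Theorem~\ref{thm:zeroes}+Corollary~\ref{cor:zeroes}]\label{thm:zeroesrough}
Every admissible sequence has a jet-convergent subsequence. Along a jet-convergent sequence, suitable rescalings of $\Psi_k$ converge on each component to the twisted limit differential, and the zeroes of $\Psi_k$ converge to its divisor of zeroes. Its residues at the nodes are scaled limits of currents obtained from the flow Kirchhoff problem by corrections that solve force Kirchhoff problems.
\end{thm}

We prove this by applying the estimate to $\Psi_k-\Psi^+$ and to $\Psi_k-\Psi^-$. The argument works for jets of order $m\ge m_0$, where $m_0$ is the number of zeroes of $\Psi_k$, while~\cite{gkn} assumes $m>2m_0$.

\subsection*{Related work}
The statements of both theorems, the balancing construction, and the series for the currents are due to~\cite{gkn}. So are bounds for the Kirchhoff problem of the kind given in Lemma~\ref{lm:kirchhoff}, and we count zeroes in a neck as it is done there. Our contribution is to derive the theorems from Proposition~\ref{prop:main}. We use no result of~\cite{gkn}. The jump problem gives more than these theorems, namely expansions to any order (see the appendix of~\cite{gkn}, and~\cite{hunorton}), which we do not pursue.

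Closest in spirit to our proof of Theorem~\ref{thm:limitsrough} is the work of Lang~\cite{lang}. He treats simple poles, with a trivalent limit graph, rational components and comparable rates of degeneration, using the twisted Hodge bundle and elementary estimates on annuli. Ichikawa~\cite{ichikawa} removes the trivalence assumption by Schottky uniformization. On degenerating surfaces, Laurain and Rivi\`ere~\cite{lr} prove uniform gradient bounds for Green functions, and Amini and Nicolussi~\cite{an} obtain multi-scale asymptotics for the Poisson equation. Twisted differentials also describe the boundaries of strata of differentials~\cite{gendron,chen,fapa,bcggm}. Comparing Laurent coefficients at the two ends of a neck is a classical device, see~\cite{fay,yamada}. We know of no proof of Theorem~\ref{thm:zeroesrough} other than that of~\cite{gkn}.

\subsection*{History of the problem}
Limits of RN differentials of the second kind were determined by Grushevsky and Krichever~\cite[Sec.~5]{gk}. According to~\cite{gkn}, a rough form of the general results was obtained without the jump problem in Norton's 2014 Stony Brook dissertation, by a method that did not give the full theorem on zeroes. We have not compared our argument with that one.

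\subsection*{Structure of the paper}
Section~\ref{sec:kirchhoff} treats the Kirchhoff problem, Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:results} states the theorem on limit differentials. The a priori estimate is proved in Section~\ref{sec:estimate}. From it we deduce the series for the currents in Section~\ref{sec:series}, and the theorem on limit differentials in Section~\ref{sec:prooflimits}. The theorem on zeroes is stated and proved in Section~\ref{sec:zeroes}.

\section{The Kirchhoff problem and its limits}\label{sec:kirchhoff}
\begin{notat}
Let $\Gamma$ be a finite graph with legs $\ell$, possibly disconnected, with loops and multiple edges allowed. Its set of oriented edges is $E$. For $e\in E$, the reversed edge is $-e$, the unoriented edge is $|e|$, and the target is $v(e)$. The leg $\ell$ is attached at $v(\ell)$, and $E_v:=\lbrace e:v(e)=v\rbrace$. For $\uc=\lbrace c_e\rbrace_{e\in E}$ we put $|\uc|:=\max|c_e|$.
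\end{notat}

\begin{df}\label{df:kirchhoff}
Suppose we are given real {\em inflows} $f_\ell$, adding up to zero on each connected component, {\em resistances} $\rho_e=\rho_{-e}>0$, and real {\em voltages} $\epsilon_e=-\epsilon_{-e}$. A {\em flow} is a collection of real {\em currents} $\uc$ with
\begin{equation}\label{eq:flow}
 c_{-e}=-c_e,\qquad \sum_{e\in E_v}c_e=-\sum_{v(\ell)=v}f_\ell\quad\text{for all }e,v.
\end{equation}
It solves the {\em Kirchhoff problem} if there are real numbers $y_v$ such that
\begin{equation}\label{eq:ohm}
 \rho_ec_e=\epsilon_e+y_{v(e)}-y_{v(-e)}\quad\text{for all }e.
\end{equation}
Equivalently, $\sum_{e\in\gamma}\rho_ec_e=\sum_{e\in\gamma}\epsilon_e$ for each oriented cycle $\gamma$. Thus only the class of $\epsilon$ in $H^1(\Gamma,\RR)$, the {\em electromotive force}, matters. One speaks of the {\em flow problem} if $\epsilon=0$, and of the {\em force problem} if $f=0$.
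\end{df}

The next bound is proved by the cut argument that is standard in network theory.
\begin{lm}\label{lm:kirchhoff}
The Kirchhoff problem has a unique solution, and
\begin{equation}\label{eq:kirchhoff}
 |\uc|\le\sum_\ell|f_\ell|+\sum_{e\in E}|\epsilon_e|/\rho_e.
\end{equation}
\end{lm}
\begin{proof}
Let $\uc$ be a solution, and put $b_e:=c_e-\epsilon_e/\rho_e=(y_{v(e)}-y_{v(-e)})/\rho_e$. Fix an edge $e$. If $b_e=0$, the bound for $c_e$ is clear; otherwise orient $e$ so that $b_e>0$. Let $W:=\lbrace v:y_v\ge y_{v(e)}\rbrace$, and let $Z$ be the set of edges entering $W$ from its complement. Then $e\in Z$, and $b$ is positive on $Z$. Summing~\eqref{eq:flow} over $W$ gives $\sum_{Z}c_{e'}=-\sum_{v(\ell)\in W}f_\ell$. Hence
$$
 0<b_e\le\sum_{e'\in Z}b_{e'}\le\sum_\ell|f_\ell|+\sum_{e'\in Z}|\epsilon_{e'}|/\rho_{e'}.
$$
As $|c_e|\le b_e+|\epsilon_{-e}|/\rho_{-e}$ and $-e\notin Z$, this proves~\eqref{eq:kirchhoff}.

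The flows with given inflows form a non-empty affine space over $H_1(\Gamma,\RR)$. The affine map sending a flow to the class of $\lbrace\rho_ec_e\rbrace$ in $H^1(\Gamma,\RR)$ is injective by~\eqref{eq:kirchhoff}. The dimensions agree, so it is bijective.
\end{proof}

\begin{df}\label{df:admissible}
A sequence of resistances $\urho_k$ is {\em admissible} if every ratio $\rho_{e,k}/\rho_{e',k}$ converges in $[0,\infty]$. The unoriented edges then split into classes $P_1,\dots,P_l$, with scales $t_{j,k}>0$ such that
$$
 \rho_{e,k}/t_{j,k}\to x_e\in(0,\infty)\ \text{ for }|e|\in P_j,\qquad t_{j+1,k}/t_{j,k}\to0.
$$
A flow solves the {\em multi-scale Kirchhoff problem} if, for each $j$ and each oriented cycle $\gamma$ with edges in $P_j\cup\dots\cup P_l$,
\begin{equation}\label{eq:multi}
 \sum_{e\in\gamma,\ |e|\in P_j}x_ec_e=0.
\end{equation}
\end{df}
Admissibility is convergence in the blown-up sphere of~\cite[Sec.~1]{gkn}. For $j=1$, condition~\eqref{eq:multi} is the flow problem on the graph with all edges outside $P_1$ contracted. The remaining conditions form the multi-scale problem on the graph with the edges of $P_1$ cut into legs. So this is the problem defined recursively in~\cite{gkn}. Clearly every sequence has an admissible subsequence, and admissibility passes to subgraphs.

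\begin{lm}\label{lm:multi}
Suppose that $\urho_k$ is admissible and $f_{\ell,k}\to f_\ell$. Then the solutions of the flow problems converge to the unique solution of the multi-scale problem with inflows $f_\ell$.
\end{lm}
\begin{proof}
The solutions $\uc_k$ are bounded by~\eqref{eq:kirchhoff}. Dividing $\sum_\gamma\rho_{e,k}c_{e,k}=0$ by $t_{j,k}$ shows that each limit point satisfies~\eqref{eq:multi}. Suppose that the difference $\ud$ of two solutions of the multi-scale problem is non-zero, and let $P_j$ be the first class on which it does not vanish. Then $\ud$ is a linear combination of cycles in $P_j\cup\dots\cup P_l$. The same combination of the equations~\eqref{eq:multi} for $\ud$ reads $\sum_{|e|\in P_j}x_ed_e^2=0$, a contradiction.
\end{proof}

\section{Notation for jet curves and plumbing}\label{sec:notation}
A differential on a Riemann surface, possibly open or disconnected, is called {\em RN} if its integral over every loop avoiding the poles is real. Beyond basic complex analysis and the existence of plumbing coordinates, we need only the following classical fact (see for example~\cite[Sec.~3]{gk}).
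\begin{fact}\label{fact:RN}
On a compact connected Riemann surface $S$, taking imaginary parts of periods is an $\RR$-linear isomorphism $H^0(S,K_S)\to H^1(S,\RR)$. Singular parts with imaginary residues adding up to zero are those of a unique RN meromorphic differential on $S$.
\end{fact}

\begin{df}
Fix integers $g,n$ and $m_1,\dots,m_n\ge0$. A {\em jet curve} is a stable curve $(C,p_1,\dots,p_n)$ of genus $g$ with singular parts $\sigma_\ell$ at $p_\ell$ of order at most $m_\ell+1$. We require that the $\sigma_\ell$ are not all zero, and that their residues are $if_\ell$ with $f_\ell\in\RR$ and $\sum f_\ell=0$. We put
$$
 m_0:=2g-2+\sum_\ell(m_\ell+1).
$$
\end{df}

\begin{notat}
Fix a jet curve $X$ with underlying curve $C$ and dual graph $\Gamma$. The vertex $v$ corresponds to a component $C^v$ of the normalization, of genus $g_v$, and $e\in E_v$ to a preimage $q_e\in C^v$ of a node. We use the letter $h$ for an oriented edge or a leg, and call the corresponding point $q_e$ or $p_\ell$ a {\em special point}.

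Let $C^v_u$ be a versal deformation of the pointed normalization, with $C^v_0=C^v$. Choose coordinates $z_h$ centered at the special points, holomorphic in $u$, whose unit disks are disjoint. Given small $s_e=s_{-e}\ne0$, remove the disks $|z_e|\le|s_e|$ and glue the remaining annuli by $z_ez_{-e}=s_e$. The glued annuli are the {\em necks} of a smooth curve $C_{u,\us}$, and $(u,\us)$ are the {\em plumbing coordinates} on $\overline\calM_{g,n}$ near $C$; see~\cite[Ch.~XI]{acg}.

Throughout, $\lbrace X_k\rbrace$ is a sequence of smooth jet curves converging to $X$. This means that the underlying curves are $C_k=C_{u_k,\us_k}$ with $u_k\to0$ and $\us_k\to0$, and that the coefficients of $\sigma_{\ell,k}$ in the coordinate $z_\ell$ tend to those of $\sigma_\ell$. The RN differential of $X_k$ is denoted $\Psi_k$. Dropping the index $k$ where convenient, we put
$$
 \rho_e:=-\ln|s_e|,\qquad |\us|:=\max|s_e|,\qquad\rmin:=\min\rho_e\to\infty.
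$$
The sequence $\lbrace X_k\rbrace$ is {\em admissible} if these resistances are. Differentials on $C_k$ {\em converge on $C^v$} if, in local product charts of the family $C^v_u$, they converge locally uniformly away from the special points.
\end{notat}

We write Laurent expansions on annuli around a special point as
$$
 \nu=\sum_{j\in\ZZ}a_{j,h}(\nu)\,z_h^j\,\frac{dz_h}{z_h},
$$
and call the terms with $j\le0$ the {\em principal part}. If $\nu$ is holomorphic on the neck of $e$, the substitution $z_e=s_e/z_{-e}$ gives
\begin{equation}\label{eq:glue}
 a_{-j,-e}(\nu)=-s_e^j\,a_{j,e}(\nu)\qquad\text{for all }j\in\ZZ.
\end{equation}
We define $c_h(\nu)$ by $a_{0,h}(\nu)=ic_h(\nu)$. The real numbers $c_{e,k}:=c_e(\Psi_k)$ are the {\em currents} of $\Psi_k$, and together they are denoted $\uc_k$.

\section{Statement of results: limit differentials}\label{sec:results}
Let $\uc_k^{(0)}$ be the solution of the flow problem on $\Gamma$ with inflows $f_{\ell,k}$ and resistances $\rho_{e,k}$.

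\begin{thm}\label{thm:limits}
We have $|\uc_k-\uc_k^{(0)}|=O(1/\rmin)$. The differentials $\Psi_k$ converge on all components if and only if $\uc_k^{(0)}$ converges. If $\uc_k^{(0)}\to\uc$, then the limit on $C^v$ is the RN differential with singular parts $\sigma_\ell$ at the points $p_\ell\in C^v$ and $ic_e\,dz_e/z_e$ at the points $q_e\in C^v$.
\end{thm}

Together with Lemma~\ref{lm:multi} and the existence of admissible subsequences, this gives the following.
\begin{cor}\label{cor:limits}
If $\lbrace X_k\rbrace$ is admissible, then $\Psi_k$ converges, and $\uc$ is the solution of the multi-scale problem. For any sequence, the limit of $\Psi_k$, if it exists, arises in this way from some multi-scale problem.
\end{cor}

\begin{rem}\label{rem:general}
The proof allows all $\sigma_\ell$ to vanish, and it allows $C$ to be smooth, in which case $|\us|$ and $1/\rmin$ are read as zero. The theorem and the corollary therefore apply to a disconnected curve, one connected component at a time.
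\end{rem}

\section{The a priori estimate}\label{sec:estimate}
\begin{notat}
Fix $0<\delta<1/2$. Let $K^v\subset B^v\subset C^v_{u_k}$ be the complements of the open disks of radius $2\delta$ and $\delta$, respectively, around the special points. Fix a smooth family of Hermitian metrics on the curves $C^v_u$. For $\nu$ holomorphic on a neighborhood of $B^v$, and for $v(h)=v$, put
$$
 \|\nu\|_v:=\sup_{K^v}|\nu|,\qquad |\nu|_h:=\sum_{j\ge0}|a_{-j,h}(\nu)|\,\delta^{-j}.
$$
The second quantity measures the principal part at $h$.

A {\em subcurve} $D$ is a union of irreducible components of $C$, and $D'$ is the union of the other ones. We write $v\in D$ if the component $v$ belongs to $D$. An edge $e$ with $v(e)\in D$ is {\em internal} if $v(-e)\in D$, and {\em external} otherwise. Let $E_D$ be the set of external edges, and let $\partial D$ consist of $E_D$ and of the legs attached to $D$. The graph $\Gamma_D$ has the vertices of $D$, the internal edges, and the legs $\partial D$.

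Plumbing the curves $C^v_{u_k}$, $v\in D$, at the internal nodes only gives a compact, possibly disconnected, surface $D_k$. Removing from it the disks $|z_h|<\delta$ for $h\in\partial D$ gives $D_k^\circ$. We assume $|\us|<\delta^2$. Then $D_k^\circ$ is the union of the $B^v$ and the internal necks, so it is also a subset of $C_k$. We put
$$
 \|\nu\|_D:=\max_{v\in D}\|\nu\|_v,\qquad|\nu|_{\partial D}:=\sum_{h\in\partial D}|\nu|_h.
$$

The letter $M$ denotes constants that may depend on $\delta$, on the sequence $\lbrace X_k\rbrace$, and on the jet order $m$ fixed later, but not on $k$ or $\nu$. All inequalities are asserted for $k$ beyond a threshold that does not depend on $\nu$.
\end{notat}

Cauchy's inequality on the circle $|z_h|=2\delta$ gives
\begin{equation}\label{eq:cauchy}
 |a_{j,h}(\nu)|\le M(2\delta)^{-j}\|\nu\|_{v(h)}\qquad\text{for all }j\in\ZZ.
\end{equation}
Suppose $\nu$ is also holomorphic on the neck of $e$. Combining \eqref{eq:glue} with~\eqref{eq:cauchy}, and summing a geometric series with ratio $|s_e|/2\delta^2<1/2$, we get for each fixed $p\ge1$
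\begin{equation}\label{eq:neck}
 \sum_{j\ge p}|a_{-j,-e}(\nu)|\,\delta^{-j}\le M|s_e|^p\,\|\nu\|_{v(e)}.
\end{equation}

\begin{lm}[One component]\label{lm:one}
Every holomorphic RN differential $\nu$ on $B^v$ satisfies $\|\nu\|_v\le M\sum_{v(h)=v}|\nu|_h$.
\end{lm}
\begin{proof}
Otherwise, along a subsequence, there are such differentials $\nu_k$ with $\|\nu_k\|_v=1$ and $|\nu_k|_h\to0$ for all $h$. The principal part of $\nu_k$ at $h$ then tends to zero uniformly on $\delta\le|z_h|\le2\delta$. The rest of the Laurent series is holomorphic in the unit disk. It is bounded on $|z_h|=2\delta$, and hence inside this circle. So the $\nu_k$ are uniformly bounded on $B^v$.

By Montel's theorem, a subsequence converges locally uniformly on the interior of $B^v$, which contains the compact set $K^v$. The limit $\nu$ thus has $\|\nu\|_v=1$. But $\nu$ has real periods and no principal parts. It therefore extends to a holomorphic RN differential on $C^v$, and is zero by Fact~\ref{fact:RN}.
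\end{proof}

Call a holomorphic differential $\nu$ on $D_k^\circ$ {\em piecewise RN} if it is RN on each $B^v$. The numbers $c_h=c_h(\nu)$ are then real. By~\eqref{eq:glue} and the residue theorem on each $B^v$, the $c_e$ for internal $e$ form a flow $\uc(\nu)$ on $\Gamma_D$, with inflows $c_h$, $h\in\partial D$.

Choose a base point in each $K^v$, and let $F^v:=\Im\int\nu$ be the harmonic function on $B^v$ vanishing there. For internal $e$, let $F_e$ be the continuation of $F^{v(e)}$ to the neck from the side of $q_e$. Integrating the Laurent series shows that the mean of $F_e$ over the circle $|z_e|=t$ is $Y_e+c_e\ln t$, with $Y_e$ independent of $t$. We define voltages, $\RR$-linear in $\nu$, by
$$
 \epsilon_e(\nu):=Y_e-Y_{-e}.
$$

\begin{lm}[Ohm's law]\label{lm:ohm}
If $\nu$ is piecewise RN on $D_k^\circ$, then $|\epsilon_e(\nu)|\le M\|\nu\|_D$. It is RN if and only if $\uc(\nu)$ solves the Kirchhoff problem on $\Gamma_D$ with resistances $\rho_e$ and voltages $\epsilon_e(\nu)$.
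\end{lm}
\begin{proof}
Any two points of $K^v$ are joined in $K^v$ by a path of length at most $M$, so $|F^v|\le M\|\nu\|_v$ there. Also $|c_e|\le M\|\nu\|_{v(e)}$ by~\eqref{eq:cauchy}. Taking $t=2\delta$ now bounds $Y_e$, and hence $\epsilon_e$.

The difference $F_e-F_{-e}$ is constant on the neck. Averaging over the circle $|z_e|=t$, which is the circle $|z_{-e}|=|s_e|/t$, we find
$$
 F_e-F_{-e}=Y_e+c_e\ln t-Y_{-e}+c_e\ln(|s_e|/t)=\epsilon_e-\rho_ec_e.
$$
Now $\nu$ is RN exactly when there are constants $y_v$ for which the functions $F^v+y_v$ agree on all internal necks. This is condition~\eqref{eq:ohm}.
\end{proof}

\begin{prop}[A priori estimate]\label{prop:main}
Let $D$ be a subcurve, and let $\nu$ be holomorphic on $D_k^\circ$. If $\nu$ is piecewise RN, then
\begin{equation}\label{eq:piecewise}
 \|\nu\|_D\le M\left(|\nu|_{\partial D}+|\uc(\nu)|\right).
\end{equation}
If $\nu$ is RN, then
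\begin{equation}\label{eq:main}
 \|\nu\|_D\le M\,|\nu|_{\partial D}.
\end{equation}
\end{prop}
\begin{proof}
For internal $e$, inequality~\eqref{eq:neck} with $p=1$ gives $|\nu|_e\le|c_e|+M|\us|\,\|\nu\|_D$. So by Lemma~\ref{lm:one}
$$
 \|\nu\|_D\le M\left(|\nu|_{\partial D}+|\uc(\nu)|+|\us|\,\|\nu\|_D\right).
$$
Since $|\us|\to0$, the last term can be absorbed, which proves~\eqref{eq:piecewise}. If $\nu$ is RN, Lemmas~\ref{lm:ohm} and~\ref{lm:kirchhoff} give
$$
 |\uc(\nu)|\le|\nu|_{\partial D}+M\|\nu\|_D/\rmin.
$$
Insert this into~\eqref{eq:piecewise}. Since $\rmin\to\infty$, the last term can again be absorbed.
\end{proof}

\section{The currents in plumbing coordinates}\label{sec:series}
In this section $D=C$. For a piecewise RN differential $\nu$, let $G(\nu)$ be the solution of the force problem on $\Gamma$ with voltages $\epsilon_e(\nu)$. By Lemmas~\ref{lm:kirchhoff} and~\ref{lm:ohm}, and the linearity of the Kirchhoff problem,
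\begin{equation}\label{eq:G}
 \uc_k=\uc_k^{(0)}+G(\Psi_k),\qquad|G(\nu)|\le M\|\nu\|_C/\rmin.
\end{equation}
Iterating this identity yields the series for $\uc_k$ found in~\cite[Sec.~6]{gkn}. The series is needed only for the last assertion of Theorem~\ref{thm:zeroes}.

Under the isomorphism of Fact~\ref{fact:RN}, the piecewise RN differentials holomorphic on all of $C_k$ correspond to the classes vanishing on all loops in the $B^v$, that is, to $H^1(\Gamma,\RR)$. The map $\nu\mapsto\uc(\nu)$ from this space to $H_1(\Gamma,\RR)$ is injective by~\eqref{eq:piecewise}, hence bijective. Its inverse $\Omega$ satisfies $\|\Omega(\uc)\|_C\le M|\uc|$, again by~\eqref{eq:piecewise}. Consequently, for every flow $\uc$ with inflows $f_{\ell,k}$ there is a unique piecewise RN differential $\Psi_k(\uc)$ on $C_k$ with singular parts $\sigma_{\ell,k}$ and currents $\uc$, namely $\Psi_k+\Omega(\uc-\uc_k)$.

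\begin{prop}\label{prop:series}
Define solutions of force problems recursively by $\uc_k^{(1)}:=G(\Psi_k(\uc_k^{(0)}))$ and $\uc_k^{(l+1)}:=G(\Omega(\uc_k^{(l)}))$ for $l\ge1$. Then for large $k$
$$
 \uc_k=\sum_{l=0}^\infty\uc_k^{(l)}.
$$
\end{prop}
\begin{proof}
Put $\ud:=\uc_k-\uc_k^{(0)}$. Since $\Psi_k=\Psi_k(\uc_k^{(0)})+\Omega(\ud)$, equation~\eqref{eq:G} reads $\ud=\uc_k^{(1)}+G\Omega(\ud)$. The operator $G\Omega$ has norm at most $M/\rmin<1$, so $\ud=\sum_{l\ge0}(G\Omega)^l\uc_k^{(1)}$.
\end{proof}

\section{The limit differential: proof of Theorem~\ref{thm:limits}}\label{sec:prooflimits}
\begin{proof}[Proof of Theorem~\ref{thm:limits}]
The singular parts $\sigma_{\ell,k}$ are bounded, so $\|\Psi_k\|_C\le M$ by~\eqref{eq:main}. Then~\eqref{eq:G} gives $|\uc_k-\uc_k^{(0)}|\le M/\rmin$. If $\Psi_k$ converges, so do its Laurent coefficients $ic_{e,k}$, and therefore so does $\uc_k^{(0)}$.

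Conversely, let $\uc_k^{(0)}\to\uc$, so that $\uc_k\to\uc$. The bound on $\|\Psi_k\|_C$ holds for every $\delta$, so by Montel's theorem each subsequence of $\Psi_k$ has a further subsequence converging on all $C^v$. Any such limit is RN, and has principal part $\sigma_\ell$ at $p_\ell$. By~\eqref{eq:neck} with $p=1$, its principal part at $q_e$ is $ic_e\,dz_e/z_e$. These properties determine the limit by Fact~\ref{fact:RN}, so the whole sequence converges to it.
\end{proof}

\section{Limits of zeroes}\label{sec:zeroes}
Fix an integer $m\ge m_0$. We first recall from~\cite[Sec.~8]{gkn} the objects that enter the statement.

\begin{df}\label{df:balancing}
Let $D\ne C$ be a subcurve. Let $\Psi^+_{D,k}$ be the RN differential on $D_k$ with singular parts $\sigma_{\ell,k}$ at the marked points of $D$, and $ic_{e,k}\,dz_e/z_e$ at $q_e$ for $e\in E_D$. The {\em balancing differential} $\Psi^-_{D,k}$ is the RN differential on $D'_k$ with singular parts $\sigma_{\ell,k}$ at the marked points of $D'$, and
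\begin{equation}\label{eq:balance}
 \sigma_{-e,k}:=-\sum_{j=0}^m s_e^j\,a_{j,e}(\Psi^+_{D,k})\,z_{-e}^{-j}\,\frac{dz_{-e}}{z_{-e}}
\end{equation}
at $q_{-e}$ for $e\in E_D$. We denote by $\calS_{D,k}$ the vector of coefficients of all the singular parts of $\Psi^-_{D,k}$, and by $|\calS_{D,k}|$ the sum of their absolute values.
\end{df}
Thus $\sigma_{-e,k}$ is the $m$-jet of $\Psi^+_{D,k}$ at $q_e$, rewritten in the coordinate $z_{-e}$. Both differentials exist: the residues prescribed on a connected component of $D_k$ or $D'_k$ add up to zero, by the residue theorem for $\Psi_k$. We allow $D=\emptyset$, in which case $\Psi^-_{D,k}=\Psi_k$.

\begin{df}\label{df:jetconv}
Let $\lbrace X_k\rbrace$ be admissible. Suppose that subcurves $C^{(0)},\dots,C^{(\lambda-1)}$ have been defined, and that their union $D$ is not all of $C$; for $\lambda=0$ we take $D=\emptyset$. We say that {\em step $\lambda$ can be made} if there are $\mu_k^{(\lambda)}>0$ such that $\mu_k^{(\lambda)}\calS_{D,k}$ has a non-zero limit $\calS^{(\lambda)}$. In this case Corollary~\ref{cor:limits} and Remark~\ref{rem:general}, applied to $D'$ with the points of $\partial D'$ as marked points, show that
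\begin{equation}\label{eq:Phi}
 \Phi^{(\lambda)}:=\lim_{k\to\infty}\mu_k^{(\lambda)}\Psi^-_{D,k}
\end{equation}
exists on all components of $D'$. It is RN on each of them, with singular parts $\calS^{(\lambda)}$ at $\partial D'$, and with at most simple poles at the internal nodes of $D'$, whose residues are given by the multi-scale problem on $\Gamma_{D'}$. Let $C^{(\lambda)}$ be the union of the components of $D'$ on which $\Phi^{(\lambda)}\not\equiv0$. It is non-empty because $\calS^{(\lambda)}\ne0$.

The sequence is {\em jet-convergent} if the steps can be made until $C=C^{(0)}\cup\dots\cup C^{(L)}$. This decomposition is the {\em order of vanishing stratification}. The differentials $\Phi^v:=\Phi^{(\lambda)}|_{C^v}$, for $v\in C^{(\lambda)}$, form the {\em twisted limit differential}. Its {\em divisor of zeroes} consists of
\begin{itemize}
\item the zeroes of the $\Phi^v$ away from the special points, with multiplicity;
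\item each $p_\ell$, with multiplicity $\ord_{p_\ell}\Phi^{v(\ell)}+m_\ell+1$;
\item each node $|e|$, with multiplicity $\ord_{q_e}\Phi^{v(e)}+\ord_{q_{-e}}\Phi^{v(-e)}+2$.
\end{itemize}
\end{df}
Here the order of a pole is negative. The zeroes of $\Psi_k$ are those of a section of $K_{C_k}(\sum(m_\ell+1)p_\ell)$, so there are $m_0$ of them.

\begin{thm}\label{thm:zeroes}
Let $m\ge m_0$. Every admissible sequence has a jet-convergent subsequence. For a jet-convergent sequence the following hold.
\begin{enumerate}
\item The differentials $\mu_k^{(\lambda)}\Psi_k$ converge to $\Phi^{(\lambda)}$ on $C^{(\lambda)}$, and to zero on $C^{(\lambda')}$ for $\lambda'>\lambda$. In particular $\mu_k^{(\lambda)}/\mu_k^{(\lambda+1)}\to0$.
\item The divisors of zeroes of $\Psi_k$ converge to the divisor of zeroes of the twisted limit differential.
\item If $v(e)\in C^{(\lambda)}$, then $\Res_{q_e}\Phi^{v(e)}=i\lim\mu_k^{(\lambda)}c_{e,k}$, where $c_{e,k}$ is the sum of the series in Proposition~\ref{prop:series}.
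\end{enumerate}
\end{thm}

The proof is an induction on the following property.
\begin{df}
A subcurve $D$ is {\em dominant} if for each $v\in D$ there are $\mu_k^v>0$ such that $\mu_k^v\Psi_k$ converges on $C^v$ to a meromorphic differential $\Phi^v\not\equiv0$, and converges to zero on every component of $D'$. For $v(e)\in D$ we then let $n_e:=\ord_{q_e}\Phi^{v(e)}+1$, which is the least $j$ with $a_{j,e}(\Phi^{v(e)})\ne0$.
\end{df}

\begin{lm}\label{lm:count}
Let $e$ be an internal edge of a dominant subcurve. If $t>0$ is small enough, then for large $k$ the differential $\Psi_k$ has exactly $n_e+n_{-e}$ zeroes in the part $\lbrace|z_e|<t,\ |z_{-e}|<t\rbrace$ of the neck. In particular $n_e+n_{-e}\ge0$.
\end{lm}
\begin{proof}
Take $t$ such that $\Phi^{v(\pm e)}$ has no zeroes for $0<|z_{\pm e}|\le t$. The function $\Psi_k/(dz_e/z_e)=-\Psi_k/(dz_{-e}/z_{-e})$ is holomorphic on the neck. The boundary of our annulus consists of the circles $|z_{\pm e}|=t$, each oriented counterclockwise in its own coordinate. Rescaling does not change winding numbers, so for large $k$ the function winds $n_e$ and $n_{-e}$ times along these circles. The argument principle gives the result.
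\end{proof}

\begin{prop}[Comparison]\label{prop:compare}
Let $D\ne C$ be dominant. Then $\calS_{D,k}\ne0$ for large $k$, and for every $\delta$
\begin{equation}\label{eq:compare}
 \|\Psi_k-\Psi^-_{D,k}\|_{D'}\le M\,|\us|\,|\calS_{D,k}|.
\end{equation}
\end{prop}
\begin{proof}
Write $\Psi^\pm:=\Psi^\pm_{D,k}$ and $N:=\|\Psi_k\|_{D'}$. We have $N>0$, since $C_k$ is connected and $\Psi_k\not\equiv0$. For $D=\emptyset$ there is nothing to prove, so let $D\ne\emptyset$.

\smallskip
{\em Step 1: $1\le n_e\le m_0$ for all $e\in E_D$.} For $j\ge0$, formulas~\eqref{eq:glue} and~\eqref{eq:cauchy} give $|a_{-j,e}(\Psi_k)|=|s_e|^j|a_{j,-e}(\Psi_k)|\le MN$. Since $\mu_k^{v(e)}N\to0$, it follows that $n_e\ge1$.

For $v\in D$, the divisor of $\Phi^v$ has degree $2g_v-2$, and its only poles other than the $q_e$ are at the $p_\ell$, of order at most $m_\ell+1$. Hence
$$
 \sum_{e\in E_v}n_e\le d_v:=2g_v-2+\#E_v+\sum_{v(\ell)=v}(m_\ell+1).
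$$
The numbers $d_v$, taken for all vertices of $\Gamma$, are positive by stability and add up to $m_0$. Sum the inequality over $v\in D$. By Lemma~\ref{lm:count} each internal node contributes a non-negative amount to the left-hand side, so $\sum_{e\in E_D}n_e\le m_0$. This proves the claim.

\smallskip
{\em Step 2: for all $e\in E_D$,}
\begin{equation}\label{eq:slope}
 |s_e|^m\,\|\Psi_k\|_{v(e)}\le MN.
\end{equation}
Indeed, $\mu_k^{v(e)}\|\Psi_k\|_{v(e)}$ is bounded, while $\mu_k^{v(e)}a_{n_e,e}(\Psi_k)$ has a non-zero limit. Using $n_e\le m$, then \eqref{eq:glue}, and then~\eqref{eq:cauchy}, we obtain
$$
 |s_e|^m\|\Psi_k\|_{v(e)}\le M|s_e|^{n_e}|a_{n_e,e}(\Psi_k)|=M|a_{-n_e,-e}(\Psi_k)|\le MN.
$$

\smallskip
{\em Step 3: the estimate on $D$.} The differential $\Psi_k-\Psi^+$ is RN on $D_k^\circ$, and has no principal parts at the marked points. Its principal part at $e\in E_D$ is that of $\Psi_k$ with the residue term removed, and so has norm at most $M|\us|N$ by~\eqref{eq:neck}. By~\eqref{eq:main},
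\begin{equation}\label{eq:plus}
 \|\Psi_k-\Psi^+\|_D\le M|\us|N.
\end{equation}

\smallskip
{\em Step 4: the estimate on $D'$.} The differential $\Psi_k-\Psi^-$ is RN on $(D')_k^\circ$, and it too has no principal parts at the marked points. For $e\in E_D$, formulas~\eqref{eq:glue} and~\eqref{eq:balance} give
$$
 a_{-j,-e}(\Psi_k-\Psi^-)=
 \begin{cases}
 -s_e^j\,a_{j,e}(\Psi_k-\Psi^+),&0\le j\le m,\\
 a_{-j,-e}(\Psi_k),&j>m.
 \end{cases}
$$
The terms with $j\le m$ contribute at most $M|\us|N$ to $|\Psi_k-\Psi^-|_{-e}$, by \eqref{eq:cauchy} and~\eqref{eq:plus}. The terms with $j>m$ contribute at most $M|s_e|^{m+1}\|\Psi_k\|_{v(e)}$ by~\eqref{eq:neck}, and this is at most $M|\us|N$ by~\eqref{eq:slope}. So~\eqref{eq:main} yields
\begin{equation}\label{eq:minus}
 \|\Psi_k-\Psi^-\|_{D'}\le M|\us|N.
\end{equation}

Finally, $\|\Psi^-\|_{D'}\le M|\calS_{D,k}|$ by~\eqref{eq:main}. Hence $N\le M|\calS_{D,k}|+M|\us|N$, and absorbing the last term gives $0<N\le M|\calS_{D,k}|$. Thus $\calS_{D,k}\ne0$, and~\eqref{eq:minus} implies~\eqref{eq:compare}.
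\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeroes}]
We show by induction on $\lambda$ that the subcurve $D=C^{(0)}\cup\dots\cup C^{(\lambda-1)}$ is dominant. For $\lambda=0$ it is empty, and there is nothing to check.

Let $D\ne C$ be dominant. By Proposition~\ref{prop:compare}, $\calS_{D,k}\ne0$ for large $k$. The unit vectors $\calS_{D,k}/|\calS_{D,k}|$ have a convergent subsequence, so step $\lambda$ can be made along a subsequence. Passing to it does not affect the earlier steps.

Whenever step $\lambda$ can be made, $\mu_k^{(\lambda)}|\calS_{D,k}|$ is bounded. Then~\eqref{eq:compare} shows that $\mu_k^{(\lambda)}\|\Psi_k-\Psi^-_{D,k}\|_{D'}\to0$ for every $\delta$. By~\eqref{eq:Phi},
$$
 \mu_k^{(\lambda)}\Psi_k\to\Phi^{(\lambda)}\quad\text{on every component of }D'.
$$
This is statement (1) for $\lambda$, and it shows that $D\cup C^{(\lambda)}$ is dominant. Each step adds a component, so the process ends. We have proved (1) and the existence of jet-convergent subsequences.

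Statement (3) follows from (1) by taking the coefficient $a_{0,e}$.

It remains to prove (2). Away from the special points it follows from (1) and Hurwitz's theorem. Near $p_\ell\in C^{(\lambda)}$ the functions $z_\ell^{m_\ell+1}\mu_k^{(\lambda)}\Psi_k/dz_\ell$ are holomorphic. They converge on a circle around $p_\ell$, hence inside it, and Hurwitz's theorem applies again. Finally, $C$ itself is dominant, so by Lemma~\ref{lm:count} exactly
$$
 n_e+n_{-e}=\ord_{q_e}\Phi^{v(e)}+\ord_{q_{-e}}\Phi^{v(-e)}+2
$$
zeroes of $\Psi_k$ tend to the node $|e|$.
\end{proof}

\begin{cor}\label{cor:zeroes}
Let $\lbrace X_k\rbrace$ be any sequence of smooth jet curves converging to $X$. If the divisors of zeroes of $\Psi_k$ converge, then their limit is the divisor of zeroes of the twisted limit differential of a jet-convergent subsequence.
\end{cor}
\begin{proof}
Pass to an admissible subsequence, then to a jet-convergent one, and apply Theorem~\ref{thm:zeroes}.
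\end{proof}

\begin{rem}
The definition of jet-convergence in~\cite{gkn} requires, besides the projective convergence of the vectors $\calS_{D,k}$, the existence of the scaled limits of $\Psi_k$. Here their existence is a conclusion. The induction above shows that $C^{(\lambda)}$ consists of those components of $D'$ on which $\Psi_k$ is largest. Hence a sequence that is jet-convergent in the sense of~\cite{gkn} is jet-convergent in the sense of Definition~\ref{df:jetconv}, with the same stratification and equivalent scales. Since $m_0>0$, Theorem~\ref{thm:zeroes} covers every $m>2m_0$, and so contains the theorem on zeroes of~\cite{gkn}.
\end{rem}

\end{document}
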